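# Unique subsymmetric sequences in duals of Tirilman-type spaces: the full range, uniformly convex examples, and the failure for Schlumprecht space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Kutzarova, Sarı and Stankov proved that, for sufficiently small γ, the dual Tirilman space $Ti^*(p,\gamma)$ has a unique subsymmetric basic sequence, which is not symmetric. We prove this for every $0<\gamma<1$, as part of a necessary and sufficient condition for a larger class of spaces. We also construct uniformly convex spaces with the same property. An extra logarithmic decay of the weights destroys uniqueness. In particular, Schlumprecht space has a continuum of non-equivalent subsymmetric bases, which answers a question of Kutzarova.

## 1. Introduction

A basic sequence is *subsymmetric* if it is unconditional and equivalent to all its subsequences. It is then seminormalized, and these equivalences are uniform. Uniqueness always means uniqueness up to equivalence. Scalars are real, $1<p<\infty$, and $1/p+1/q=1$.

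Let $\theta=(\theta_n)_{n\ge2}$ be positive numbers with $\sup\theta_n<1$. The mixed Tsirelson space $X_\theta$ is the completion of $c_{00}$ under the norm determined by
$$
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{n\ge2}\theta_n[x]_n\Big\},\qquad
[x]_n=\sup_{E_1<\dots<E_n}\sum_{j=1}^n\|E_jx\|. \tag{1}
$$
Here $Ex$ is the restriction of $x$ to $E$, and empty sets are allowed. The unit vectors $(e_i)$ form a 1-subsymmetric basis.

The weights $\theta_n=\gamma n^{-1/q}$, $0<\gamma<1$, give the Tirilman space $Ti(p,\gamma)$ of Casazza and Shura [CS]. The weights $\theta_n=1/f(n)$, where $f(n)=\log_2(n+1)$, give Schlumprecht space $S$ [S].

### Previous results

Casazza, Dilworth, Kutzarova and Motakis [CDKM] found the first space, $Su(T^*)$, whose only subsymmetric basic sequence is not symmetric. Dilworth, Kutzarova, Sarı and Stankov [DKSS] proved the same for $Ti^*(p,\gamma)$ with γ sufficiently small. In particular, their proof requires $\gamma<3^{-1/q}$. To my knowledge these are the best previous results. None of these spaces is superreflexive (see Section 5).

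Kutzarova [K] asked whether $S$ has a unique subsymmetric basis. Kutzarova, Manoussakis and Pelczar-Barwacz [KMP], who studied the spaces $X_\theta$ from another point of view, left open whether $S^*$ has a $c_0$ spreading model. I know of no previous solution to either problem.

### New results

We say that $(h_i)$ *generates an $\ell_q$ spreading model* if the finite sequences $(h_{i_1},\dots,h_{i_m})$, $m\le i_1<\dots<i_m$, are uniformly equivalent to the unit bases of $\ell_q^m$. We use the same terminology for $c_0$.

**Theorem A.** Let $\theta_n=c_nn^{-1/q}$, where $0<\inf c_n\le\sup c_n\le1$.

1. Every normalized weakly null sequence in $X_\theta^*$ has a subsequence that is equivalent to $(e_i^*)$ or generates an $\ell_q$ spreading model.
2. If $\sup c_n<1$, every subsymmetric basic sequence in $X_\theta^*$ is equivalent to $(e_i^*)$, which is not symmetric. In particular, **this holds in $Ti^*(p,\gamma)$ for all $1<p<\infty$ and all $0<\gamma<1$.**
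3. If $\sup c_n=1$, the subsymmetric basic sequences in $X_\theta^*$ are, up to equivalence, precisely $(e_i^*)$ and the unit basis of $\ell_q$. For suitable $(c_n)$, the first is not symmetric, so there are exactly two.

Thus the conclusion of (2) holds if and only if $\sup c_n<1$.

**Theorem B.** For all $1<s<t<\infty$ there is a space with a subsymmetric, non-symmetric basis that has a unique subsymmetric basic sequence and is $s$-convex and $t$-concave with constants one. This space is uniformly convex and uniformly smooth.

**Theorem C.** For every $0<\alpha<1$, the space $S$ has a subsymmetric basis $(x_i)$ with
$$\Big\|\sum_{i=1}^nx_i\Big\|\asymp nf(n)^{\alpha-1}.$$
Hence $S$ and $S^*$ each have a continuum of non-equivalent subsymmetric bases. Moreover, $S^*$ contains a sequence generating a $c_0$ spreading model.

The last theorem shows that the hypothesis $\inf c_n>0$ cannot be dropped from Theorem A.

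**Theorem D.** If $\theta_n=f(n)^{-1/p}n^{-1/q}$, then $X_\theta^*$ contains a continuum of non-equivalent subsymmetric basic sequences.

The common tool is Lemma 1. It shows that the numbers $[x_i]_r$ determine the norm of a sum of successive vectors $x_i$ up to a factor 4.

Besides standard basis and lattice theory [LT1, LT2], we use two known results.

* In a space with a subsymmetric basis, a block sequence with constant coefficients spans a complemented subspace [LT1, Proposition 3.a.4].
* The space $S$ is reflexive and $\|\sum_{i\le n}e_i\|_S=n/f(n)$ [S]. Every closed infinite-dimensional subspace of $S$ contains a copy of $S$ that is complemented in $S$ (Schlumprecht; [AS, Theorem 2.1]).

## 2. A comparison lemma

In $X_\theta$, the sequence $[x]_r$ is nondecreasing in $r$, and
$$[x]_1=\|x\|,\qquad [x]_{kr}\le k[x]_r,\qquad [x]_r\le\|x\|_1.$$

A *tree* is a finite rooted tree, ordered from left to right, in which each internal node $t$ has an integer *label* $n_t\ge2$ and at most $n_t$ children. The root has depth 0. The *weight* $w(t)$ is the product of $\theta_{n_s}$ over the strict ancestors $s$ of $t$. Iterating (1) gives two standard facts.

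**(T1)** If the leaves, in order, carry successive sets $E_t$, then $\sum_tw(t)\|E_tx\|\le\|x\|$.

**(T2)** For $x\ge0$, the norm $\|x\|$ is the supremum of $\phi(x)$ over the *tree functionals* $\phi=\sum_tw(t)e^*_{k_t}$. Here $t$ runs over the leaves of a tree, and the $k_t\in\operatorname{supp}x$ increase strictly from left to right.

Consequently, successive vectors $x_i$ satisfy
$$\Big\|\sum\|x_i\|e_i\Big\|\le\Big\|\sum x_i\Big\|. \tag{2}$$

A *grouped tree* is a tree whose leaves are partitioned into groups $B_i$, $i\in I\subset\mathbb N$. The groups are successive in the order of their indices, and the leaves in each group have the same parent. The one-node tree is allowed. Write $r_i=|B_i|$, and let $w_i$ be the common weight of the leaves in $B_i$.

For functions $G_i:\mathbb N\to[0,\infty)$, only finitely many of them nonzero, put
$$\Lambda(G_i)=\sup\sum_{i\in I}w_iG_i(r_i),$$
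where the supremum is over all grouped trees. This expression is monotone and sublinear in the sequence $(G_i)$. By (T2), $\Lambda(G_i)\ge\|\sum G_i(1)e_i\|$, with equality if every $G_i$ is constant. We write $[x]$ for the function $r\mapsto[x]_r$.

**Lemma 1.** For successive vectors $x_1,\dots,x_m\in c_{00}$,
$$\Lambda([x_i])\le\Big\|\sum x_i\Big\|\le4\Lambda([x_i]).$$

*Proof.* The first inequality follows from (T1). For the second, assume $x_i\ge0$ and take a tree functional $\phi$ for $\sum x_i$. We use a splitting into initial and final parts, a device familiar from [AD].

Let $L_i$ be the interval of leaves $t$ with $k_t\in\operatorname{supp}x_i$. If a subset of $L_i$ lies at or below $r$ siblings of weight $w$, then it contributes at most $w[x_i]_r$ to $\phi(x_i)$.

For each nonempty $L_i$ we choose a set $B_i$ of $r_i$ siblings, of weight $w_i$, all of whose leaves lie in $L_i$, such that
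$$\phi(x_i)\le4w_i[x_i]_{r_i}. \tag{3}$$
If $L_i$ is a single leaf, take $B_i=L_i$. Otherwise, $r\ge2$ children of the lowest common ancestor of $L_i$ have leaves in $L_i$.

If $r\ge3$, take the middle $r-2$ of these children. Since $r\le3(r-2)$, (3) holds.

If $r=2$, the part $L'$ of $L_i$ belonging to one of the two children contributes at least $\phi(x_i)/2$. It is an initial or a final segment of that child's leaves. If $L'$ is a single leaf, take $B_i=L'$. Otherwise, $r'\ge2$ children of the lowest common ancestor of $L'$ have leaves in $L'$. At least $r'-1$ of them have all their leaves in $L'$, and we take $r'-1$ such children. Since $r'\le2(r'-1)$, (3) holds again.

The nodes in the sets $B_i$ and their ancestors, with the original labels, form a grouped tree. Summing (3) completes the proof. ∎

## 3. A criterion for uniqueness

The following proposition abstracts the strategy of [DKSS]. Its splitting argument is a short form of one in [JKO] and [DKSS].

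**Proposition 2.** Let $X$ have a normalized 1-subsymmetric basis $(e_i)$. Suppose that there are $U,D\ge1$ such that all successive $x_1,\dots,x_n$ satisfy (2) and
$$
D^{-1}n^{-1/q}\sum\|x_i\|\le\Big\|\sum x_i\Big\|\le U\Big(\sum\|x_i\|^p\Big)^{1/p}. \tag{4}
$$
Then:

* (a) $X$ is reflexive. Every normalized weakly null sequence in $X^*$ has a subsequence that is equivalent to $(e_i^*)$ or generates an $\ell_q$ spreading model.
* (b) Every subsymmetric basic sequence in $X^*$ is equivalent to $(e_i^*)$ or to the unit basis of $\ell_q$.
* (c) The second alternative in (b) occurs only if some normalized block sequence in $X$ is equivalent to the unit basis of $\ell_p$.

*Proof.* By (4), no normalized block sequence is equivalent to the unit basis of $c_0$ or $\ell_1$. So $X$ is reflexive by James's theorem.

For successive $h_1,\dots,h_n\in X^*$ we have
$$\Big\|\sum h_i\Big\|\le\Big\|\sum\|h_i\|e_i^*\Big\|, \tag{5}$$
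$$U^{-1}\Big(\sum\|h_i\|^q\Big)^{1/q}\le\Big\|\sum h_i\Big\|\le Dn^{1/q}\max\|h_i\|. \tag{6}$$
For the upper bounds, apply (2) and (4) to the restrictions of a test vector to the supports of the $h_i$. For the lower bound, test on $\sum\|h_i\|^{q-1}z_i$, where $z_i$ is a unit vector that norms $h_i$ and is supported in $\operatorname{supp}h_i$.

(a) By the selection principle, it suffices to treat a normalized block sequence $(h_i)$. If $\|h_i\|_\infty$ is bounded below on a subsequence, that subsequence dominates $(e_i^*)$. By (5), it is equivalent to $(e_i^*)$.

Otherwise we may assume $\|h_i\|_\infty\le i^{-1/q}$. Let $m\le i_1<\dots<i_m$, let $\sum|a_j|^q=1$, and put $\delta=m^{-1/q}$. Adding one coordinate at a time, split $a_jh_{i_j}$ into $k_j$ successive pieces with norms in $[\delta,2\delta]$ and a remainder of norm less than $\delta$.

By (6), $k_j\le U^qm|a_j|^q$. There are therefore at most $(U^q+1)m$ pieces altogether, including remainders. Applying (6) again,
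$$U^{-1}\le\Big\|\sum a_jh_{i_j}\Big\|\le2D(U^q+1)^{1/q}.$$

(b) A subsymmetric basic sequence in a reflexive space is weakly null, and it is uniformly equivalent to its subsequences. Normalize it and apply (a).

(c) In this case some normalized block sequence $(h_i)$ in $X^*$ is equivalent to the unit basis of $\ell_q$. By duality, its norming vectors $(z_i)$ dominate the unit basis of $\ell_p$. The reverse domination is (4). ∎

## 4. Proof of Theorem A

Put $c=\inf c_n>0$ and $\gamma=\sup c_n\le1$.

### Step 1. The estimates (4) hold

The left inequality holds with $D=1/c$ by (1). Equivalently, $[x]_r\le c^{-1}r^{1/q}\|x\|$.

For a node $t$, let $\mu(t)$ be the product of $1/n_s$ over its strict ancestors. Then
$$\sum_{t\text{ leaf}}\mu(t)\le1,\qquad w(t)\le\gamma^{\operatorname{depth}(t)}\mu(t)^{1/q}.$$
In particular, $\|x\|\le\|x\|_p$ by Hölder's inequality.

In a grouped tree, let $d_i$ and $\mu_i$ be the depth and the value of $\mu$ on $B_i$. Then
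$$
w_i[x_i]_{r_i}\le c^{-1}\gamma^{d_i}(r_i\mu_i)^{1/q}\|x_i\|,\qquad\sum_ir_i\mu_i\le1. \tag{7}
$$
Hölder's inequality and Lemma 1 give (4) with $U=4/c$. Thus Proposition 2 applies, and part (1) follows.

### Step 2. If γ < 1, no normalized block sequence is equivalent to the unit basis of $\ell_p$

Let $(x_i)$ be a normalized block sequence and put $N_i=(2^i\|x_i\|_1)^q$. Let $\mathcal F_0$ consist of the subsets of $\mathbb N$ with at most one element. Let $\mathcal F_{d+1}$ consist of $\emptyset$ and all nonempty sets
$$F=F_1\cup\dots\cup F_k\quad\text{with } F_j\in\mathcal F_d\text{ and }k\le N_{\min F}.$$

These families increase with $d$ and consist of finite sets. By induction they are compact in $\{0,1\}^{\mathbb N}$. Indeed, if members of $\mathcal F_{d+1}$ converge to $F\ne\emptyset$, their minima eventually equal $\min F$. Along a subsequence, $k$ is then constant and each of the $k$ parts converges in $\mathcal F_d$.

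Fix $d$ and $\varepsilon>0$. The functions $F\mapsto1_F(i)$ tend to zero pointwise as $i\to\infty$, and hence weakly in $C(\mathcal F_d)$. As in a standard proof of Pták's lemma, Mazur's theorem gives a finitely supported $a\ge0$ with
$$\sum a_i^p=1,\qquad\sum_{i\in F}a_i^p\le\varepsilon^p\quad(F\in\mathcal F_d).$$
In particular, $a_i\le\varepsilon$ for all $i$.

For a grouped tree, split $\sum a_iw_i[x_i]_{r_i}$ into three parts.

* The indices with $d_i>d$ contribute at most $\gamma^d/c$, by (7) and Hölder's inequality.
* If $\mu_i<1/N_i$, then $w_i[x_i]_{r_i}\le\mu_i^{1/q}\|x_i\|_1\le2^{-i}$. These indices contribute at most $\varepsilon$.
* The set $F$ of remaining indices belongs to $\mathcal F_d$, as we check next. By (7) it contributes at most $\varepsilon/c$.

Choose one leaf from each $B_i$, $i\in F$. It has depth at most $d$, and all its ancestors have labels at most $N_i$. Let $F_t$ be the set of indices whose chosen leaf is at or below $t$. If $t$ is a leaf or has depth $d$, then $|F_t|\le1$. For any other node, a nonempty $F_t$ is the union of at most $n_t\le N_{\min F_t}$ sets belonging to its children. Induction towards the root gives $F_t\in\mathcal F_{d-j}$ for nodes of depth $j\le d$. So $F\in\mathcal F_d$.

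Lemma 1 now gives
$$\Big\|\sum a_ix_i\Big\|\le4\big(\gamma^d/c+\varepsilon+\varepsilon/c\big).$$
The right side can be made arbitrarily small, while $\|a\|_p=1$. This proves the claim. Proposition 2 gives the uniqueness in part (2).

### Step 3. If γ < 1, the basis is not symmetric

We use a dyadic version of the "yardstick" vectors of [KL]; compare also [JKO].

Let $v(m)$ be the exponent of 2 in $m$. A nonempty finite interval $I\subset\mathbb N$ has a unique point $m_I$ at which $v$ is largest. Define
$$\rho_I=\sum_{m\in I\setminus\{m_I\}}2^{v(m)/p}e_m.$$
At most $|I|/2^j$ points of $I\setminus\{m_I\}$ are divisible by $2^j$. So the $l$-th largest coefficient of $\rho_I$ is at most $(|I|/l)^{1/p}$. Any $n$ coefficients therefore have sum at most $qn^{1/q}|I|^{1/p}$.

We prove by induction on $|I|$ that
$$\|\rho_I\|\le A|I|^{1/p},\qquad A=\frac q{1-\gamma}. \tag{8}$$
The supremum norm satisfies this bound. In (1), it suffices to consider at most $n$ successive nonempty subintervals $I_j$ of $I$. The choice $I_1=I$ gives at most $\gamma\|\rho_I\|$ and can be ignored.

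For proper subintervals we have $I_j\rho_I=\rho_{I_j}+\rho_I(m_{I_j})e_{m_{I_j}}$. Hence
$$
\theta_n\sum_j\|I_j\rho_I\|\le\gamma n^{-1/q}\Big(A\sum_j|I_j|^{1/p}+qn^{1/q}|I|^{1/p}\Big)\le\gamma(A+q)|I|^{1/p}\le A|I|^{1/p}.
$$
This proves (8).

Let $z_k=\rho_{[1,2^k]}$. It has $k$ level sets, each carrying $\ell_p$-norm $2^{(k-1)/p}$. Let $\tilde z_k$ be a rearrangement in which these sets are successive. By (8) and two applications of the left inequality of (4),
$$
\|z_k\|\le A(2/k)^{1/p}\|z_k\|_p,\qquad\|\tilde z_k\|\ge c^2\|z_k\|_p. \tag{9}
$$
Thus neither $(e_i)$ nor $(e_i^*)$ is symmetric. This completes part (2).

### Step 4. If γ = 1, then $X_\theta^*$ contains $\ell_q$

Choose integers $n_k\ge2$, with repetitions allowed, such that $\kappa=\prod_kc_{n_k}>0$. Put $P_k=n_1\cdots n_k\ge2^k$. For $k\ge3$, take successive sets $A_k$ of size $P_k$, and put $u_k=P_k^{-1/p}1_{A_k}$.

Let $a\ge0$ be finitely supported with $\sum_{k\ge3}a_k^p=1$. By Step 1, $\|\sum a_ku_k\|\le1$.

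For a lower bound, partition $[0,1)$ into successive intervals $J_k$ of lengths $a_k^p$. The grids of mesh $1/P_k$, $k\geq0$, with $P_0=1$, form a tree of cells in which the nodes of depth $k-1$ have label $n_k$. Select as leaves the $r_k$ cells of depth $k$ contained in $J_k$, and keep only these cells and their ancestors. These leaves have weight at least $\kappa P_k^{-1/q}$, and
$$a_k^pP_k-2\le r_k\le a_k^pP_k.$$

If $r_k\ge1$, assign to each of them, in order, $\lfloor P_k/r_k\rfloor\ge P_k/(2r_k)$ points of $A_k$. The corresponding piece of $a_ku_k$ has norm at least $ca_k(2r_k)^{-1/p}$. By (T1),
$$
\Big\|\sum a_ku_k\Big\|\ge\frac{\kappa c}2\sum_{k\ge3}a_k\Big(\frac{r_k}{P_k}\Big)^{1/q}\ge\frac{\kappa c}2\sum_{k\ge3}\frac{r_k}{P_k}\ge\frac{\kappa c}4.
$$
So $(u_k)$ spans a complemented copy of $\ell_p$, and $X_\theta^*$ contains $\ell_q$. With Proposition 2(b), this proves the first assertion of part (3).

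For the second assertion, take $1/2\le\gamma_j<1$ increasing to 1. By (9), choose $k_j\ge2$ such that
$$\|z_{k_j}\|_{Ti(p,\gamma_j)}\le\|z_{k_j}\|_p/j.$$
Choose integers $1=R_0<R_1<\cdots$ with $R_j\ge2^{q+k_j}$, and put $c_n=\gamma_j$ for $R_{j-1}<n\le R_j$.

In a tree functional for $z_{k_j}$, every node has fewer than $2^{k_j}$ children. Any label $n>R_j$ can be replaced by $2^{k_j}$ without decreasing the weights, because $\theta_n\le\frac12 2^{-k_j/q}\le\theta_{2^{k_j}}$. Hence $\|z_{k_j}\|_{X_\theta}\le\|z_{k_j}\|_p/j$. The second inequality in (9) still holds in $X_\theta$, so its basis is not symmetric. ∎

## 5. Proof of Theorem B

The earlier examples are not superreflexive. The space $Su(T^*)$ contains asymptotic-$c_0$ sequences [CDKM]. In $Ti(p,\gamma)$, (8) shows that the $k$ normalized level pieces of $z_k$ are uniformly equivalent to the unit basis of $\ell_\infty^k$.

For a space $X$ with a 1-unconditional basis, let $X^{(r)}$ be its $r$-convexification, with norm $\|x\|_{X^{(r)}}=\||x|^r\|_X^{1/r}$. Take $X=Ti(p,\gamma)$, and choose $r>1$ with conjugate exponent $r'=t/s$.

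Inequality (2) passes to $X^{(r)}$. So does the right inequality in (4), with exponent $pr$. For successive $x_1,\dots,x_n$, Hölder's inequality gives
$$
\sum\|x_i\|_{X^{(r)}}\le n^{1-1/r}\Big(\sum\||x_i|^r\|_X\Big)^{1/r}\le\gamma^{-1/r}n^{1-1/(pr)}\Big\|\sum x_i\Big\|_{X^{(r)}}.
$$
Thus Proposition 2 applies to $X^{(r)}$ with exponent $pr$.

If a normalized block sequence $(x_i)$ in $X^{(r)}$ were equivalent to the unit basis of $\ell_{pr}$, then $(|x_i|^r)$ would contradict Step 2. Therefore $Y=(X^{(r)})^*$ has a unique subsymmetric basic sequence. By duality, $Y$ is $r'$-concave with constant one.

The space $Z=Y^{(s)}$ is $s$-convex and $t$-concave with constants one. Such a lattice is uniformly convex and uniformly smooth [LT2, Section 1.d and Theorem 1.f.1].

Every subsymmetric basic sequence in $Z$ is equivalent to a normalized block sequence $(y_i)$. The identity
$$\Big\|\sum a_iy_i\Big\|_Z^s=\Big\|\sum|a_i|^s|y_i|^s\Big\|_Y$$
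shows that $(|y_i|^s)$ is subsymmetric in $Y$, and hence equivalent to the basis of $Y$. The same identity then shows that $(y_i)$ is equivalent to the basis of $Z$. Finally, convexification and duality preserve non-symmetry of the basis. ∎

## 6. Schlumprecht space

In this section, norms, weights and $\Lambda$ refer to $S$. We often use $f(mn)\le f(m)+\log_2n$.

### 6.1. Separating scales

The next two lemmas are variants of Schlumprecht's estimates in [AS, Section 2 and Lemma 3.3]. We prove the forms we need.

Define $\|\cdot\|^+$ by (T2), but allow a node with label $n$ to have up to $3n$ children, without changing the weights. Define $[\cdot]_r^+$ from this norm as in (1).

Put $\tau_j=2^{8^j}$ for $j\ge0$. Define $\|\cdot\|_{(j)}$ by (T2), using only ordinary trees whose internal nodes of depth $k$ have labels at least $\tau_{j+k}$, for every $k$. Then $\|x\|_\infty\le\|x\|_{(j+1)}\le\|x\|_{(j)}$. For successive sets $E_l$,
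$$\sum_{l\le N}\|E_lx\|_{(j+1)}\le f(N)\|x\|_{(j)}\qquad(N\ge\tau_j). \tag{10}$$

**Lemma 3.** There is a constant $K$ such that $\|x\|_{(0)}\le\|x\|\le\|x\|^+\le K\|x\|_{(0)}$ on $c_{00}$.

*Proof.* Only the last inequality needs proof. Fix a bound on the size of the support. Let $C_j\ge1$ be the least constant such that, under this bound,
$$[x]^+_{3n}\le C_jf(n)\|x\|_{(j)}\qquad(n\ge\tau_j).$$
Since $[x]^+_{3n}\le\|x\|_1$, each $C_j$ is finite, and $C_j=1$ for large $j$.

Fix $n\ge\tau_j$ and put $d=2^j$, so that $f(n)\ge d^3$. Apply to $x\ge0$ a sum of at most $3n$ successive functionals of the enlarged trees. On each branch, stop at the first node that is a leaf, has label greater than $2^d$, or has depth $d$. There are at most $N=3n(3\cdot2^d)^d$ stopping nodes, and
$$f(N)\le f(n)+5d^2\le(1+5/d)f(n).$$

Let $E_t$ be the set of coordinates at or below a stopping node $t$. If $t$ is a leaf or has label at least $\tau_{j+1}$, it contributes at most $C_{j+1}\|E_tx\|_{(j+1)}$. By (10), these nodes together contribute at most $C_{j+1}f(N)\|x\|_{(j)}$.

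The other stopping nodes have at most $3N\tau_{j+1}$ children in total. Each such child has weight at most $1/d$, because $f(2^d)\ge d$ and $f(2)^d\ge d$. Their contribution is at most
$$
\frac1d[x]^+_{3N\tau_{j+1}}\le\frac{C_{j+1}}d\big(f(N)+8d^3\big)\|x\|_{(j)}\le\frac{14}dC_{j+1}f(n)\|x\|_{(j)}.
$$
Thus $C_j\le(1+19\cdot2^{-j})C_{j+1}$. It follows that $C_0\le K:=\prod_{j\ge0}(1+19\cdot2^{-j})$, independently of the support bound. Since $\tau_0=2$, we have $\|x\|^+\le C_0\|x\|_{(0)}$. ∎

**Lemma 4.** Let $1\le m_1<m_2<\cdots$ be integers. Suppose that $H_i(r)=0$ for $r\le m_i$ and that
$$0\le H_i(r)\le\min\{f(r),\,2^{-i}f(m_{i+1})\}\quad\text{for all }r.$$
Then $\Lambda(|a_i|H_i)\le(3K+1)\|a\|$ for all $a\in c_{00}$.

*Proof.* In a grouped tree, only indices with $r_i>m_i$ matter. For these, the parent $t_i$ of $B_i$ has label at least $r_i>m_i$. Those with $n_{t_i}>m_{i+1}$ contribute at most $\sum2^{-i}|a_i|\le\|a\|$.

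For the remaining indices, $m_i<n_{t_i}\le m_{i+1}$. So their parents $t_i$ are distinct, and the $i$-th term is at most $w(t_i)|a_i|$.

Let $E_t$ be the set of remaining indices $i$ with $t_i$ at or below $t$. We show by induction from the leaves that
$$\sum_{i\in E_t}\frac{w(t_i)}{w(t)}|a_i|\le[E_ta]^+_3. \tag{11}$$
For a leaf, $E_t$ is empty. For an internal node $t$, the sets $E_s$ of its children are successive. If $t$ is not one of the $t_i$, the left side of (11) is at most
$$f(n_t)^{-1}\sum_s[E_sa]_3^+\le\|E_ta\|^+.$$

If $t=t_i$, each $E_s$ lies entirely to the left or entirely to the right of $i$. Let $E'$ and $E''$ be the unions on the two sides. The same estimate bounds the left side of (11) by $\|E'a\|^++|a_i|+\|E''a\|^+\le[E_ta]_3^+$.

At the root, (11) and Lemma 3 give the bound $3K\|a\|$. ∎

### 6.2. Blocks with prescribed splitting behaviour

Fix $0<\alpha\le1$ and put $g(s)=(1+\frac12\ln s)^\alpha$ for $s\ge1$. This function is submultiplicative. Also $g(n)\le f(n)$, since $n+1\ge2\sqrt n$.

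Put $\omega(\lambda)=\lambda g(1/\lambda)$ for $0<\lambda\le1$, and $\omega(0)=0$. With $z=1-\frac12\ln\lambda$, we have $\omega'=z^\alpha-\frac\alpha2z^{\alpha-1}$, which is positive and increasing in $z$. So $\omega$ is increasing and concave. Consequently, if $\lambda_j\ge0$ and $0<\lambda=\sum_{j\le n}\lambda_j\le1$, then
$$\sum_{j\le n}\omega(\lambda_j)\le\lambda g(n/\lambda)\le g(n)\omega(\lambda)\le f(n)\omega(\lambda). \tag{12}$$

**Lemma 5.** For every $m$ there are nonnegative, finitely supported $x\in S$ and $x^*\in S^*$ with the same support such that $x^*(x)=1$ and
$$[x]_r\le12g(r),\qquad g(r)|x^*(y)|\le8[y]_r\qquad(r\le m,\ y\in c_{00}).$$

*Proof.* **A colouring of $[0,1)$.** For $k\ge0$, let $j_k\ge0$ be the least integer with $g(2^{j_k})\ge2^k$. Since $g(2)<2$, we have $g(2^{j_k})<2^{k+1}$. So $0=j_0<j_1<\cdots$. Choose $h\ge1$ with $L:=2^{j_h}\ge m$, and put $M=2^h$.

Colour each point of $[0,1)$ by its binary digits in positions $j_1,\dots,j_h$, and number the colours $b=1,\dots,M$. Call the dyadic intervals of length $1/L$ *cells*. Each cell has one colour, and each colour occupies $L/M$ cells.

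Let $\lambda$ denote Lebesgue measure, and let $\nu_b$ be $M$ times its restriction to colour $b$. Consider a dyadic interval $J$ of length $2^{-j}$. If exactly $k$ of $j_1,\dots,j_h$ are at most $j$, then
$$\nu_b(J)\le2^{k-j}\le\omega(2^{-j}).$$
Every interval is covered by three dyadic intervals no longer than itself. Therefore
$$\nu_b(J)\le3\omega(\lambda(J))\quad\text{for every interval }J\subset[0,1). \tag{13}$$

**The vectors.** Choose integers $d\ge1$ and $Q_1\ge2$ with $f(2)^d\ge M$ and $f(Q_1)\ge M$. Put $R=mQ_1^d$. Then choose integers $N_1,Q_2,N_2,\dots,N_M,Q_{M+1}$ in this order so that, with $\varepsilon_b=f(N_b)/\sqrt{N_b}$,
$$N_b\ge L,\qquad RQ_b\varepsilon_b\le1/M,\qquad Q_{b+1}>Q_b,\qquad f(Q_{b+1})\ge Mf(N_b).$$

Divide each cell of colour $b$ into $N_b$ equal intervals. Identify all these small intervals, from left to right, with consecutive coordinates. Let $A_l$ be the set of coordinates in cell $l$. If that cell has colour $b$, put
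$$u_l=\frac{f(N_b)}{N_b}\sum_{k\in A_l}e_k,\qquad u_l^*=\frac1{f(N_b)}\sum_{k\in A_l}e_k^*.$$
Define
$$x=\frac ML\sum_{l=1}^Lu_l,\qquad x^*=\frac1M\sum_{l=1}^Lu_l^*.$$
Then $x^*(x)=1$.

If $k=|E\cap A_l|\ge1$, then $\|Eu_l\|=kf(N_b)/(N_bf(k))$. Considering separately $k\ge\sqrt{N_b}$ and $k<\sqrt{N_b}$ gives
$$\|Eu_l\|\le2|E\cap A_l|/N_b+\varepsilon_b. \tag{14}$$
In particular, $[u_l]_{RQ_b}\le3$.

**The estimate for $x^*$.** A sum of functionals $u_l^*$ over cells of a single colour $b$ has norm at most $f(LN_b)/f(N_b)\le2$.

Given $r\le m$, let $k$ be largest with $2^{j_k}\le r$. Then $k\le h$ and $g(r)<2^{k+2}$. Each of the $2^{j_k}$ dyadic intervals of length $2^{-j_k}$ is a union of cells and contains $M2^{-k}$ colours. The restriction of $x^*$ to such an interval therefore has norm at most $2^{1-k}$. Hence
$$|x^*(y)|\le2^{1-k}[y]_r\le8[y]_r/g(r).$$

**The estimate for $x$.** Let $\phi$ be a sum of at most $r\le m$ successive tree functionals supported in $\operatorname{supp}x$. On each branch, stop at the first node that is a leaf, has label greater than $Q_1$, or has depth $d$. There are at most $R$ stopping nodes, and their children have weights at most $1/M$.

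For a stopping node $t$, let $J_t$ be the smallest interval containing the coordinates at or below $t$. We also regard the $J_t$ as disjoint subintervals of $[0,1)$.

Fix a cell $l$ of colour $b$. Three classes of stopping nodes contribute little to $\phi(u_l)$.

* Leaves contribute at most $R\|u_l\|_\infty\le1/M$.
* Nodes with label at most $Q_b$ have at most $RQ_b$ children in total. They contribute at most $[u_l]_{RQ_b}/M\le3/M$.
* Nodes with label greater than $Q_{b+1}$ contribute at most $\|u_l\|_1/f(Q_{b+1})\le1/M$.

The remaining nodes satisfy $Q_b<n_t\le Q_{b+1}$. A given node satisfies this for at most one colour, which we call $b(t)$. Sum over the cells, and then use (14) and (13):
$$
\phi(x)\le5+\sum_{t:\ b(t)\text{ defined}}w(t)\big(2\nu_{b(t)}(J_t)+\varepsilon_{b(t)}\big)\le6+6\sum_tw(t)\,\omega(\lambda(J_t)).
$$

Apply (12) repeatedly from the stopping nodes towards the roots. The part of the last sum belonging to one tree is at most $\omega$ of the total length of its intervals $J_t$. One more application of (12), to the at most $r$ roots, bounds the whole sum by $g(r)$. Thus $\phi(x)\le12g(r)$. ∎

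### 6.3. Proof of Theorem C

Recursively choose integers $1\le m_1<m_2<\cdots$ and pairs $(x_i,x_i^*)$ given by Lemma 5 for $m_i$. Translate the pairs so that their supports are successive. We require
$$\|x_i\|_1\le2^{-i}f(m_{i+1}).$$
If $\alpha<1$, we also require $g(r)/f(r)\le2^{-i}$ for all $r>m_i$.

**The span is complemented.** Put $g_i=g1_{[1,m_i]}$ and $V(a)=\Lambda(|a_i|g_i)$. Since $g_i(1)=1$, we have $V(a)\ge\|a\|$.

Since $\|x_i\|\le12$, the functions $H_i=\frac1{12}[x_i]1_{(m_i,\infty)}$ satisfy the hypotheses of Lemma 4. Also $[x_i]\le12(g_i+H_i)$. Lemmas 1 and 4 give
$$\Big\|\sum a_ix_i\Big\|\le48(3K+2)V(a). \tag{15}$$

For $y\in c_{00}$, let $y_i$ be its restriction to $\operatorname{supp}x_i$. Lemma 5 gives $|x_i^*(y)|g_i\le8[y_i]$. By Lemma 1,
$$V\big((x_i^*(y))_i\big)\le8\|y\|. \tag{16}$$
Together, (15) and (16) show that $Py=\sum x_i^*(y)x_i$ defines a bounded projection onto $Z=\overline{\operatorname{span}}(x_i)$. They also show that $\|\sum a_ix_i\|\asymp V(a)$.

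**Subsymmetry.** Let $\alpha<1$. In any grouped tree, $w_i\le1/f(r_i)$. Hence
$$V(a)\le\Lambda(|a_i|g)\le V(a)+\sum2^{-i}|a_i|\le2V(a).$$
The expression $\Lambda(|a_i|g)$ is invariant under changes of signs and under spreading the coefficients. So $(x_i)$ is subsymmetric.

**The fundamental function.** Take $a=1_{[1,n]}$ with $n\ge2$. A root with label $n^2$ and $n$ groups of $n$ leaves gives
$$\Lambda(a_ig)\ge ng(n)/f(n^2).$$
Conversely, consider any grouped tree. The groups with $r_i\le n$ contribute at most $g(n)\|a\|=ng(n)/f(n)$. The others contribute at most $n\sup_{r>n}g(r)/f(r)$. Since $g\asymp f^\alpha$,
$$\Big\|\sum_{i\le n}x_i\Big\|\asymp nf(n)^{\alpha-1}.$$

**The span is isomorphic to $S$.** We argue as in [K]. The space $Z$ is complemented in $S$ and contains a complemented copy of $S$. Both spaces have subsymmetric bases, so both are isomorphic to their squares. Pełczyński's decomposition method gives $Z\cong S$.

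Different values of $\alpha$ therefore give non-equivalent subsymmetric bases of $S$. By reflexivity, their biorthogonal functionals are non-equivalent subsymmetric bases of $S^*$.

**A $c_0$ spreading model.** Now let $\alpha=1$. If $|F|=n\le\min F$, then $n\le m_i$ for all $i\in F$. Thus
$$\sum_{i\in F}|x_i^*(y)|\le\frac8{g(n)}\sum_{i\in F}[y_i]_n\le\frac{8f(n^2)}{g(n)}\|y\|.$$
The ratio $f(n^2)/g(n)$ is bounded. The $x_i^*$ are successive and have norms at least $1/12$, so they generate a $c_0$ spreading model. ∎

## 7. Proof of Theorem D

Let $\theta_n=f(n)^{-1/p}n^{-1/q}$. We first show that $X_\theta$ contains a complemented copy of the convexification $S^{(p)}$.

The $X_\theta$-weight of a node is $\mu(t)^{1/q}W(t)^{1/p}$, where $W(t)$ is its $S$-weight and $\mu$ is as in Section 4. Hölder's inequality and (1) give
$$\|x\|_\theta\le\|x\|_{S^{(p)}},\qquad\|1_A\|_\theta=\big(|A|/f(|A|)\big)^{1/p}. \tag{17}$$

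For an internal node $t$ of depth $j$, put $n_t'=2^{j+2}n_t$. If a leaf has $S$-weight at least $2^{-i}/(4K)$, then its depth and the labels of its ancestors are bounded in terms of $i$. The product of $n_t'$ over its ancestors is then at most a number $\Gamma_i$ depending only on $i$.

Recursively choose increasing positive integers $m_i$ and integers $N_i\ge\Gamma_i$ with
$$m_if(N_i)/\sqrt{N_i}\le1,\qquad f(N_i)\le2^{-i}f(m_{i+1}).$$
Take successive sets $A_i$ of size $N_i$. Put $v_i=\frac{f(N_i)}{N_i}1_{A_i}$ and $u_i=v_i^{1/p}$.

**Upper estimate.** The calculation (14) gives $[v_i]_r\le3$ in $S$ for $r\le m_i$. Lemma 4 applies to $[v_i]1_{(m_i,\infty)}$. With Lemma 1 this gives $\|\sum b_iv_i\|_S\le4(3K+4)\|b\|_S$. By (17),
$$\Big\|\sum a_iu_i\Big\|_\theta\le(12K+16)^{1/p}\|a\|_{S^{(p)}}.$$

**Lower estimate.** Let $a\ge0$ be finitely supported with $\|a\|_{S^{(p)}}=1$. By Lemma 3, there is a tree with labels at least $\tau_j$ at depth $j$, and with leaves indexed by points $i\in\operatorname{supp}a$, such that $\sum W_ia_i^p\ge1/(2K)$. Delete the leaves with $W_i<2^{-i}/(4K)$, and any nodes left without leaves. The remaining sum $\sigma=\sum W_ia_i^p$ is at least $1/(4K)$.

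At depth $j$ we have $f(n_t')\le(1+(j+2)8^{-j})f(n_t)$. Put $B=\prod_{j\ge0}(1+(j+2)8^{-j})<\infty$.

Partition $[0,1)$ into successive intervals $J_i$ of lengths $|J_i|=W_ia_i^p/\sigma$. For a node $t$, let $J_t$ be the union of the intervals of its leaves.

We build a new tree whose nodes are intervals, each attached to an old node. Its root is $[0,1)$, attached to the old root. An interval $I\subset J_t$ attached to an internal node $t$ receives the label $n_t'$ and is cut into $n_t'$ equal parts. A part contained in $J_s$, for a child $s$ of $t$, becomes a child of $I$ attached to $s$. The other parts, fewer than $n_t$ in number, are discarded.

The total length discarded at depth $j$ is at most $2^{-j-2}$. So the new leaves have total length at least $1/2$. A new leaf $I\subset J_i$ has length $|I|\ge1/\Gamma_i\ge1/N_i$, and its $X_\theta$-weight is at least $|I|^{1/q}(W_i/B)^{1/p}$.

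Assign to each such leaf, in order, $\lfloor N_i|I|/|J_i|\rfloor$ points of $A_i$. By (17), the corresponding piece of $a_iu_i$ has norm at least $a_i\big(|I|/(2|J_i|)\big)^{1/p}$. Now (T1) gives
$$\Big\|\sum a_iu_i\Big\|_\theta\ge\sum_I|I|\Big(\frac\sigma{2B}\Big)^{1/p}\ge\frac12(8KB)^{-1/p}.$$

Thus $(u_i)$ is equivalent to the basis of $S^{(p)}$. Its span is complemented in $X_\theta$, because its blocks have constant coefficients.

**Conclusion.** For $0<\alpha<1$, take $x_i$, $x_i^*$ and $P$ from Section 6.3. Using coordinatewise operations, put $\xi_i=x_i^{1/p}$ and $\xi_i^*=x_i^{1/q}x_i^*$. Then $\xi_i^*(\xi_i)=1$, and Hölder's inequality gives $|\xi_i^*(y)|^p\le x_i^*(|y|^p)$. Hence
$$\Big\|\sum\xi_i^*(y)\xi_i\Big\|_{S^{(p)}}^p\le\|P(|y|^p)\|_S\le\|P\|\,\|y\|_{S^{(p)}}^p.$$

So $(\xi_i)$ is a subsymmetric sequence with complemented span in $S^{(p)}$, and $\|\sum_{i\le n}\xi_i\|^p\asymp nf(n)^{\alpha-1}$. Consequently, $X_\theta$ contains a continuum of non-equivalent subsymmetric basic sequences with complemented spans. Their coefficient functionals, composed with the projections, are non-equivalent subsymmetric basic sequences in $X_\theta^*$. ∎
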